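\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$p$-adic interpolation of orbits of ramified maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the dynamical Mordell--Lang conjecture over $\Qbar$
for every finite endomorphism, with no condition on dimension or ramification,
when the target subvariety has a finite \'etale cover
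that is quasi-finite over a semiabelian variety.
We show that infinitely many visits to such a target force a tail of the orbit
to be $p$-adically analytic for all but finitely many $p$.
The proof combines Poonen's interpolation theorem
with the recently announced proof of the Lang--Vojta conjecture.
\end{abstract}

\maketitle

Let $f$ be an endomorphism of a variety $X$ in characteristic~$0$.
The dynamical Mordell--Lang conjecture predicts that
for a point $x$ and a closed subvariety $V$,
the set of $n$ with $f^n(x) \in V$ is the union of a finite set
and finitely many arithmetic progressions.
Bell~\cite{Bell} and Bell, Ghioca, and Tucker~\cite{BGT10}
proved this for \'etale $f$ by interpolating the orbit $p$-adically,
and Poonen~\cite{Poonen} found the sharp form of the interpolation theorem.
For ramified $f$, their method needs a prime
at which the orbit eventually avoids the ramification locus,
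and heuristics suggest that in large dimension
there is often no such prime~\cite{BGHKST}.
Other methods have handled the affine plane~\cite{Xie},
certain split maps~\cite{XYZ},
and curves under certain polynomial maps~\cite{YZ}.
In general one knows that the returns outside the progressions
have density zero~\cite{BGT15}.

Our main result, Theorem~\ref{T:main}, allows an arbitrary finite map
and places the hypothesis on $V$ instead.
We do not search for a suitable prime:
we show that if there are infinitely many returns,
then almost every prime is suitable.
This falls short of the full conjecture (see Remark~\ref{R:limits}).

\begin{theorem}
\label{T:main}
Let $f \colon X \to X$ be a finite endomorphism of a variety over $\Qbar$,
and let $x \in X(\Qbar)$.
Let $V \subseteq X$ be a closed subvariety such that
some finite \'etale cover of $V$
admits a quasi-finite morphism to a semiabelian variety.
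Then $\{n \ge 0 : f^n(x) \in V\}$ is the union of a finite set
and finitely many arithmetic progressions.
\end{theorem}

For example, $V$ may be an abelian variety or a torus embedded in $X$ in any way.
In particular, $f$ may be any finite polynomial self-map of $\Aff^d$
and $V$ the hypersurface $z_1 \cdots z_d = 1$,
or the hypersurface on which the norm form of a field of degree $d$ equals $1$.
Integral points are potentially dense on these varieties,
so no Diophantine statement about $V$ alone can bound the returns.

The proof depends on the Lang--Vojta conjecture in the following form.
\begin{quote}
(LV) \emph{On a smooth irreducible variety of positive dimension
and of log general type over a number field,
the $S$-integral points of any model are not Zariski dense.}
\end{quote}
This is a standard consequence of Vojta's height inequality,
which is \cite[Theorem~A]{OpenAI}.
Indeed, the inequality bounds the log canonical height of integral points
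outside a proper closed subset, and the log canonical divisor is big.
Another proof of the inequality, checked in Lean,
has been announced by Alp\"oge and collaborators;
see \cite[Appendix~A]{Krav}.
Both proofs are very recent, and we have not checked them.
We use (LV) only in Lemma~\ref{L:cover}.

Our conventions are as follows.
A variety is a reduced separated scheme of finite type over a field.
Let $L$ be a finite extension of $\Q_p$, with valuation ring $\OO$.
Write $\OO\langle \zz \rangle$ for the ring of power series over $\OO$
whose coefficients tend to $0$, and $\|\;\|$ for the Gauss norm.
If $f$ is an endomorphism of an $L$-variety $X$ and $y \in X(L)$,
call the orbit of $y$ \defi{analytic} if there exist $N \ge 1$
and an affine open subset $U$ containing all the points $f^{Nn}(y)$
such that, for each regular function $\phi$ on $U$,
the function $n \mapsto \phi(f^{Nn}(y))$
is given by an element of $\OO\langle n \rangle[1/p]$.

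A nonzero element of $\OO\langle n \rangle[1/p]$ has finitely many zeros
in $\Z_p$, by Strassmann's theorem.
So if the orbit is analytic, each closed subset of $X$
contains $f^{Nn}(y)$ either for all $n$ or for only finitely many $n$.
Applying this to $f^{-a}(V)$ for $0 \le a < N$ shows that
\emph{an analytic orbit satisfies the dynamical Mordell--Lang conjecture
for every $V$}.
Theorem~\ref{T:main} will therefore follow from the next statement.

\begin{theorem}
\label{T:interpolation}
Let $f$ be a finite endomorphism of a variety $X$ over a number field $K$,
and let $x \in X(K)$.
Let $G$ be a semiabelian variety over $K$,
and let $\Gamma \le G(K)$ be finitely generated.
Let $W$ be an irreducible $K$-variety of positive dimension,
with quasi-finite morphisms $\iota \colon W \to X$ and $\psi \colon W \to G$.
Suppose that
\[
	\Omega := \{ w \in W(K) :
	\text{$\iota(w)$ is in the orbit of $x$ and $\psi(w) \in \Gamma$} \}
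\]
is Zariski dense in $W$.
Then for all but finitely many places $v$ of $K$,
there exists $n_0 \ge 0$ such that
the orbit of $f^{n_0}(x)$ is analytic over $K_v$.
\end{theorem}

The plan is to pull $W$ back along the orbit.
This gives a tower of covers, each with many integral points,
and (LV) forces these covers to be isogenies.
Their degrees have only small prime factors,
so for large $p$ a fixed $p$-adic neighborhood lifts to every level.
Hence some point of the orbit has $p$-adic preimages of all orders.
We first show that this is enough for interpolation,
with no smoothness or \'etaleness hypothesis.

\begin{proposition}
\label{P:backward}
Let $\calX$ be a separated scheme of finite type over $\OO$,
and let $f$ be an endomorphism of $\calX$.
If $y \in f^m(\calX(\OO))$ for every $m \ge 0$,
then the orbit of $y$ is analytic.
\end{proposition}

The reduction below to an idempotent linear part is familiar;
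Huang~\cite{Huang} uses it to \emph{approximate} orbits by analytic functions.
Our hypothesis on $y$ makes the approximation exact.

\begin{proof}
For each $k$, the image of $y$ in the finite set $\calX(\OO/p^k)$
lies in the image of every iterate of $f$.
Hence
\begin{equation}
\label{E:recurrent}
	\text{$y$ is periodic modulo $p^k$ for every $k \ge 1$.}
\end{equation}
We may replace $f$ by an iterate; this preserves \eqref{E:recurrent}.
So assume that $f(y) \equiv y \pmod{p^4}$.

Let $\bar y$ be the reduction of $y$ modulo the maximal ideal.
Choose an affine neighborhood $\calU$ of $\bar y$
and a closed immersion $\calU \to \Aff^d_\OO$ sending $y$ to $0$.
The whole orbit reduces to $\bar y$, so it lies in $\calU(\OO)$.
The coordinates of $f$ belong to the local ring of $\calU$ at $\bar y$.
Lifting them to the local ring of $\Aff^d_\OO$ gives $F \in \OO[[\zz]]^d$
that agrees with $f$ on the orbit and satisfies $F(0) \equiv 0 \pmod{p^4}$.
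Then
\[
	\Phi(\zz) := p^{-2} F(p^2 \zz)
\]
lies in $\OO\langle \zz \rangle^d$
and is congruent modulo $p^2$ to a linear map $A\zz$.
Since $\OO/p^2$ is finite, some positive power of $A$ is idempotent modulo $p^2$.
Since $\OO/p^2$ is local, an idempotent matrix over it
is conjugate to a diagonal matrix with entries $1$ and $0$.
After passing to an iterate and changing coordinates linearly,
we may thus write $\zz = (\uu,\ww)$ and $\Phi = (\Phi_1,\Phi_2)$ with
\[
	\Phi_1(\uu,\ww) \equiv \uu, \qquad \Phi_2(\uu,\ww) \equiv 0 \pmod{p^2}.
\]
Let $s$ be the number of variables in $\ww$.

We next find an invariant graph.
For a series $h$ in a Tate algebra over $\OO$
and tuples $a,b$ of such series, we have
$\|h(a)-h(b)\| \le \|h\| \, \|a-b\|$.
In particular,
\begin{equation}
\label{E:Lipschitz}
	\|\Phi_i(a,b) - \Phi_i(a,b')\| \le |p|^2 \, \|b-b'\| \qquad (i=1,2).
\end{equation}
For $h \in \OO\langle \uu \rangle^s$, define
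\[
	\Psi_h(\uu) := \Phi_1(\uu,h(\uu)), \qquad
	Th := \Phi_2(\uu,h(\uu)) + h - h \circ \Psi_h .
\]
Then $Th - Th'$ is the sum of the three terms
\[
	\Phi_2(\uu,h) - \Phi_2(\uu,h'), \qquad
	(h-h') - (h-h') \circ \Psi_h, \qquad
	h' \circ \Psi_{h'} - h' \circ \Psi_h .
\]
Each has norm at most $|p|^2 \, \|h-h'\|$:
the first and third by \eqref{E:Lipschitz},
and the second because $\Psi_h \equiv \uu \pmod{p^2}$.
So $T$ is a contraction of $\OO\langle \uu \rangle^s$.
Its fixed point $h$ satisfies
\begin{equation}
\label{E:graph}
	\Phi_2(\uu,h(\uu)) = h(\Psi_h(\uu)).
\end{equation}

Write $\Phi^n(0) = (\uu_n,\ww_n)$ and $e_n := \ww_n - h(\uu_n)$.
By \eqref{E:graph},
\[
	e_{n+1} = \bigl( \Phi_2(\uu_n,\ww_n) - \Phi_2(\uu_n,h(\uu_n)) \bigr)
	+ \bigl( h(\Phi_1(\uu_n,h(\uu_n))) - h(\Phi_1(\uu_n,\ww_n)) \bigr),
\]
so $\|e_{n+1}\| \le |p|^2 \, \|e_n\|$ by \eqref{E:Lipschitz}.
Thus $e_n \to 0$.
But by \eqref{E:recurrent}, a subsequence of $(\uu_n,\ww_n)$
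tends to $(\uu_0,\ww_0)$, so a subsequence of $e_n$ tends to $e_0$.
Hence $e_0=0$, and $e_n = 0$ for all $n$.
It follows that $\uu_n = \Psi_h^n(0)$ and $\ww_n = h(\uu_n)$.

Poonen's theorem \cite[Theorem~1]{Poonen} states that
if a tuple $\Psi$ of elements of $\OO\langle \uu \rangle$
satisfies $\Psi \equiv \uu \pmod{p^c}$ with $c > 1/(p-1)$,
then $\Psi^n(\uu)$ is given by a tuple of elements of $\OO\langle \uu,n \rangle$.
It applies to $\Psi_h$ with $c=2$.
So $\uu_n$, and hence also $\ww_n$, is given by elements of $\OO\langle n \rangle$.
Every regular function on $\calU_L$ is a polynomial in these coordinates.
\end{proof}

The second ingredient is a known consequence of (LV);
we include the argument.
Recall that every morphism of varieties between semiabelian varieties
is a translate of a homomorphism.
In particular, the group law is determined by the origin.

\begin{lemma}
\label{L:cover}
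Let $K$, $G$, and $\Gamma$ be as in Theorem~\ref{T:interpolation}.
Let $Z$ be a normal irreducible $K$-variety,
and let $\pi \colon Z \to G$ be a finite morphism.
If $Z(K) \cap \pi^{-1}(\Gamma)$ is Zariski dense in $Z$,
then $Z$ is isomorphic to a semiabelian variety over $K$.
\end{lemma}

\begin{proof}
Since $Z(K)$ is dense, $Z$ is geometrically irreducible.
It suffices to prove the claim over $\Qbar$,
since a group law whose origin is a $K$-point descends to $K$ by uniqueness.
So we may enlarge $K$.

Kawamata's structure theorem for normal varieties
finite over a semiabelian variety \cite[Theorem~27]{Kawamata}
provides a connected finite \'etale cover $\tilde Z \to Z$
such that $\tilde Z$ is a fiber bundle
over a normal variety $Y$ of log general type,
with fiber a semiabelian variety $B$.
For a large finite set $S$ of places,
the elements of $\Gamma$ are $S$-integral on $G$.
Since $\pi$ is finite, the $K$-points above them are $S$-integral on $Z$.
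By the Chevalley--Weil theorem, these lift to integral points of $\tilde Z$
over a single finite extension of $K$.
Thus $Y$ has a dense set of integral points.
So does a resolution of $Y$, which is proper and birational over $Y$.
By (LV), $Y$ is a point, so $\tilde Z \simeq B$.

The finite morphism $B \to Z \to G$ is now a translate of a homomorphism
with finite kernel.
So it is a Galois \'etale cover of its image, with group acting by translations.
The intermediate normal variety $Z$ is therefore the quotient of $B$
by a finite subgroup.
\end{proof}

In the proof of Theorem~\ref{T:interpolation},
the idea of applying a Diophantine theorem to a chain of preimages
is taken from Xie's work on curves in the plane~\cite{Xie};
see also~\cite{YZ}.

\begin{proof}[Proof of Theorem~\ref{T:interpolation}]
Let $W_0$ be the normalization of the closure of $\psi(W)$
in the function field $K(W)$.
It is finite over $G$ and birational to $W$.
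After shrinking $W$, we may regard $W$ as an open subvariety of $W_0$.

Since $\Omega$ is infinite and $\iota$ is quasi-finite, the orbit of $x$ is infinite.
So for each $w \in \Omega$ there is a unique $n(w)$ with $\iota(w) = f^{n(w)}(x)$.
Since $\Omega$ is dense in the irreducible variety $W$,
there is an ultrafilter on $\Omega$ containing $\Omega \setminus E$
for every proper closed subset $E$ of $W$.
The phrase ``almost all $w$'' will refer to this ultrafilter.
For each $m$, we have $n(w) \ge m$ for almost all $w$.

\emph{Step 1: a tower of covers.}
Let $Y_m$ be the smallest closed subvariety of $W \times X$ that contains
\[
	P_m(w) := \bigl( w, f^{n(w)-m}(x) \bigr)
\]
for almost all $w$.
It exists by noetherianity, and it is irreducible by the ultrafilter property.
Each nonempty open subset of $Y_m$ contains $P_m(w)$ for almost all $w$.
The variety $Y_0$ is the graph of $\iota$, which we identify with $W$.

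The finite morphism $\mathrm{id} \times f$ sends $P_{m+1}(w)$ to $P_m(w)$.
By minimality of $Y_{m+1}$ and of $Y_m$, it maps $Y_{m+1}$ onto $Y_m$.
Let $D$ bound the number of points in the geometric fibers of $f$.
Each map $Y_{m+1} \to Y_m$ has degree at most $D$.
Thus the degree $d_m$ of the finite morphism $Y_m \to W$
has no prime factor greater than $D$.

\emph{Step 2: the covers are isogenies.}
Let $\pi_m \colon W_m \to W_0$ be the normalization of $W_0$ in $K(Y_m)$.
Then $\pi_m^{-1}(W)$ is the normalization of $Y_m$.
For almost all $w$, the point $P_m(w)$ is in the normal locus of $Y_m$,
so it defines a $K$-point of $W_m$ above $w$.
These points are dense in $W_m$ and map into $\Gamma$.
By Lemma~\ref{L:cover}, each $W_m$ is a semiabelian variety over $K$.
Hence $\pi_m$ is a translate of an isogeny of degree $d_m$.

\emph{Step 3: $p$-adic preimages.}
Choose a finite set $S$ of places,
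containing the archimedean places and those of residue characteristic at most $D$,
such that over the ring $\OO_{K,S}$ of $S$-integers the following hold:
\begin{itemize}
\item
$f$ extends to a finite endomorphism of a separated model $\calX$ of finite type,
and $x \in \calX(\OO_{K,S})$;
\item
$G$ extends to a group scheme $\calG$ of finite type,
and $\Gamma \subseteq \calG(\OO_{K,S})$.
\end{itemize}
Fix $v \notin S$.
Let $L = K_v$, with valuation ring $\OO$ and residue characteristic $p$.

The commutative $p$-adic Lie group $W_0(L)$ has an open subgroup $H$
isomorphic to a power of $\Z_p$.
Since $p \nmid d_m$, we have $d_m H = H$ for every $m$.
Multiplication by $d_m$ on $W_0$ factors through
any isogeny $W_m \to W_0$ of degree $d_m$.
Therefore
\begin{equation}
\label{E:cosets}
	\text{$\pi_m(W_m(L))$ is a union of cosets of $H$, for every $m$.}
\end{equation}
The group $\calG(\OO)$ is compact, and $W_0 \to G$ is finite,
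so $\Omega$ lies in a compact subset of $W_0(L)$.
Thus $\Omega$ meets only finitely many cosets of $H$,
and one of them contains almost all $w$.
Fix $w_0 \in \Omega$ in that coset, and let $n_0 = n(w_0)$.

Let $m \ge 0$.
By Step~2, almost all $w$ lie in $\pi_m(W_m(K))$, so $w_0+H$ meets this set.
By \eqref{E:cosets}, $w_0$ lifts to $W_m(L)$, and hence to $Y_m(L)$.
This gives $z \in X(L)$ with $f^m(z) = \iota(w_0) = f^{n_0}(x)$.
Since $f^m$ is finite on $\calX$ and $f^{n_0}(x) \in \calX(\OO)$,
the valuative criterion of properness gives $z \in \calX(\OO)$.
As $m$ was arbitrary, Proposition~\ref{P:backward} applies to $f^{n_0}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that the orbit is infinite and has infinitely many points in $V$,
since otherwise the conclusion is immediate.
Let $V' \to V$ be a finite \'etale cover
with a quasi-finite morphism $\psi \colon V' \to G$ to a semiabelian variety.
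Spread out all the data over the ring of $S$-integers of a number field $K$.
The points of the orbit that lie in $V$ are then $S$-integral points of $V$.
By the Chevalley--Weil theorem, after enlarging $K$ and $S$,
they all lift to $S$-integral points of $V'$.
The morphism $\psi$ sends these lifts into the group $\Gamma$
of $S$-integral points of $G$,
which is finitely generated by the theorems of Dirichlet and Mordell--Weil.

Let $W$ be an irreducible component of positive dimension
of the Zariski closure of the set of lifts.
Theorem~\ref{T:interpolation} applies to $W$,
so a tail of the orbit is analytic over some $K_v$.
Strassmann's theorem completes the proof, as explained above.
\end{proof}

\begin{remark}
If $X$ is projective, Theorem~\ref{T:main} holds for \emph{every} endomorphism.
Indeed, the closed sets $f^m(X)$ stabilize to some $X'$,
which contains a tail of the orbit.
An iterate of $f$ maps each irreducible component of $X'$ onto itself,
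and a surjective endomorphism of an irreducible projective variety is finite.
So Theorem~\ref{T:main} applies to $f|_{X'}$ and $V \cap X'$.
\end{remark}

\begin{remark}
Theorem~\ref{T:interpolation} also gives a birational version.
Suppose that $V$ is irreducible and projective of positive dimension,
and that a resolution of $V$ has maximal Albanese dimension.
If an orbit of a finite map $f$ meets $V$ in a Zariski dense set,
then $V$ is periodic.
To see this, take for $W$ a dense open subset of $V$
on which the Albanese map is defined and quasi-finite,
and for $\Gamma$ the Mordell--Weil group.
The return set is then a finite set together with finitely many progressions.
The points indexed by one of these progressions are dense in $V$.
If $N$ is its common difference, then $f^N(V) = V$.
\end{remark}

\begin{remark}
\label{R:limits}
Finiteness of $f$ keeps the dimension of the $Y_m$ constant
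and makes the $p$-adic preimages integral.
The hypothesis on $V$ is what prevents new ramification
from appearing at each level of the tower.
It has no substitute in our argument when $V$ is, say, a hyperplane,
since a hyperplane has infinite towers of ramified covers
with dense integral points.
We do not treat such $V$, or non-finite maps of affine space.
\end{remark}

\end{document}
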